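\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Failure of the First-Order Approach\\ in the Life-Cycle Mirrlees Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal taxes in dynamic Mirrlees economies with persistent productivity are computed from a relaxed problem, which keeps only the first-order incentive constraint. We ask whether this relaxation is exact in the benchmark model of Farhi and Werning, with geometric Brownian productivity, constant relative risk aversion $\gamma\ge1$ and constant Frisch elasticity $\eps$. We first show that the relaxed problem has a unique solution, described by a forward-backward system. We then prove that its value strictly exceeds the true value in two cases: at every promised utility if $\gamma>1+1/\eps$, and for all values of the parameters if the promised utility is below a threshold, which is explicit for logarithmic utility. When the risk is small enough, the second case covers any given promise that would raise positive revenue in the riskless economy. The gap persists in discrete time with short periods.
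\end{abstract}

\paragraph*{Keywords:} Dynamic Mirrlees taxation, first-order approach, persistent private information, forward-backward SDEs, convex duality

\paragraph*{MSC:} 91B43, 91B64, 60H30, 93E20

\section{Introduction}

A government that cannot observe productivity must weigh insurance against the incentive to work. Mirrlees \cite{Mir} turned this trade-off into a Principal-Agent problem, and its dynamic version underlies the modern theory of taxation over the life cycle, see the survey of Stantcheva \cite{Sta}.

Golosov, Kocherlakota and Tsyvinski \cite{GKT} characterized the distortion of savings for general productivity processes. Labor distortions are harder to describe, because persistent types require one promised utility for each possible type (Fernandes and Phelan \cite{FP}). Williams \cite{Wil}, Kapi\v cka \cite{Kap} and Pavan, Segal and Toikka \cite{PST} therefore developed a first-order approach, in which incentive compatibility is replaced by an envelope condition. It is the basis of the tax formulas of Farhi and Werning \cite{FW} and of Golosov, Troshkin and Tsyvinski \cite{GTT}. For instance, let productivity $\theta$ be a geometric Brownian motion, $\eps$ the Frisch elasticity, $M$ the inverse marginal utility of consumption and $\mathcal T$ the marginal tax rate on labor. According to \cite{FW}, $M$ is a martingale and
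\begin{equation}\label{FW}
\dd\Big(M_t\frac{\mathcal T_t}{1-\mathcal T_t}\Big)=\Big(1+\frac1\eps\Big)\,\dd\langle M,\log\theta\rangle_t .
\end{equation}

Such formulas are derived for the relaxed problem, and one must still know that its solution is incentive compatible. Farhi and Werning check this numerically at their calibration. The conditions of \cite{PST} bear on the allocation itself, which has no closed form when the Agent is risk averse; Garrett and Pavan \cite{GP} avoid the issue in a related model by perturbing the full program. Battaglini and Lamba \cite{BL} show that the approach fails for generic, highly persistent finite Markov chains and a quasi-linear Agent. That theorem does not apply to geometric Brownian types, for which the approach does work in the quasi-linear setting of Bergemann and Strack \cite{BS}. To our knowledge, neither a proof of validity nor a counterexample was available for the benchmark of \cite{FW}.

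We follow the method of Hu, Ren and Touzi \cite{HRT} for moral hazard in degenerate systems. They take the Agent's first variation in the weak formulation, so that the hidden state is represented by an adjoint process. They optimize over the enlarged set of contracts defined by the resulting forward-backward system, and then test the optimizer for implementability. Here the hidden state is the cumulative misreport, and the adjoint is the expected remaining disutility of labor. The optimizer is not explicit, so we construct it by convex duality, which also yields two-sided pointwise estimates. We then use these estimates to show that it fails the test: after some histories, the Agent gains by briefly claiming a very high productivity. Very fast reports also appear in Bloedel, Krishna and Strulovici \cite{BKS}, where they serve to verify incentive compatibility in an endowment model.

Our main result is thus a negative answer to the question of validity, with the functional forms used in the literature. The relaxed value is strictly larger than the true value at every promised utility if risk aversion exceeds $1+1/\eps$, and for all parameters if the promised utility is low. (In static moral hazard, Azevedo and Wolff \cite{AW} prove validity for high reservation utility.) Section 2 presents the model and the results, and Section 3 proves them. Section 4 treats small risk and discrete time. The Appendix constructs the dual optimizer.

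\section{Optimal Taxation over the Life Cycle}

\subsection{Preliminaries}
Let $B$ be the canonical process on $C([0,T],\R)$, $\PP$ the Wiener measure, $(\cF_t)$ the augmented filtration and $\E_t:=\E[\,\cdot\,|\cF_t]$. Fix $\sigma>0$, $\alpha>1$, $\gamma\ge1$, $\rho\ge0$, $R>0$ and a continuous function $\bar\theta:[0,T]\to(0,\infty)$. We call these data, together with $T$, the \emph{parameters}. Set
\[
\eps:=\frac1{\alpha-1},\qquad \kappa:=\alpha\sigma,\qquad \beta:=\frac{1+\eps}{1+\gamma\eps},\qquad b:=\gamma\beta=\frac{1+\eps}{\eps+1/\gamma},
\]
\[
\theta_t:=\bar\theta(t)e^{\sigma B_t},\qquad \cE_t:=e^{-\kappa B_t-\kappa^2t/2}.
\]
The utility of consumption is $v(c)=\log c$ if $\gamma=1$ and $v(c)=c^{1-\gamma}/(1-\gamma)$ if $\gamma>1$. Its range is denoted by $I$. The Agent works on $[0,T)$ and then retires, and $R$ is the discounted length of retirement. Both parties weigh time by
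\[
\nu(\dd t):=e^{-\rho t}\dd t+R\,\delta_T(\dd t),\qquad\text{and we set}\quad D_t:=\nu([t,T]).
\]
A $\nu$-integral with upper limit $T$ includes the atom, and one without limits is over $[0,T]$.

\subsection{Problem Formulation}
An \emph{allocation} is a progressively measurable pair of consumption $c>0$ and output $y\ge0$, with $y_T=0$, such that
\[
\E\int(|u|+h+c)\,\dd\nu<\infty,\qquad\text{where}\quad u:=v(c),\quad h:=\frac1\alpha\Big(\frac y\theta\Big)^\alpha .
\]
Output is then integrable, because $y\le h+\theta^{1+\eps}$.

The process $\theta$ is the \emph{reported} productivity. For a bounded progressively measurable $\Delta$, let $m_t:=\int_0^t\Delta_s\dd s$, and let $\PP^\Delta$ be the Girsanov measure under which $W:=B-m$ is a Brownian motion. The true shock is $W$ and the true productivity is $\theta e^{-\sigma m}$, so the Agent obtains
\[
J_A(\Delta):=\E^\Delta\int\big(u-e^{\kappa m}h\big)\,\dd\nu .
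\]
The allocation is \emph{incentive compatible} if $J_A(\Delta)\le J_A(0)$ whenever $\Delta$ and $\dd\PP^\Delta/\dd\PP$ are bounded. Given a promised utility $w\in I$, the Principal's value is
\[
V(w):=\sup\Big\{\E\int(y-c)\,\dd\nu:\ (c,y)\text{ is incentive compatible and }J_A(0)\ge w\Big\}.
\]
Allowing more strategies can only lower $V$, so our results hold for any larger class.

To each allocation we associate
\[
U_t:=\E_t\int_t^Tu\,\dd\nu,\qquad P_t:=\E_t\int_t^Th\,\dd\nu,\qquad Y_t:=U_t-P_t .
\]
Thus $Y$ is the continuation utility, and $-\kappa P$ is the adjoint of the hidden state $m$.

\begin{prop}[Necessary Condition]\label{nec}
Every incentive compatible allocation satisfies
\begin{equation}\label{FO}
\dd Y_t=-(u_t-h_t)e^{-\rho t}\dd t+\kappa P_t\,\dd B_t .
\end{equation}
\end{prop}

This is the envelope condition of \cite{FW,Wil}. The \emph{relaxed problem} is
\[
\bar V(w):=\sup\Big\{\E\int(y-c)\,\dd\nu:\ (c,y)\text{ satisfies \eqref{FO} and }Y_0\ge w\Big\}\ \ge\ V(w).
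\]
The first-order approach rests on the equality $V=\bar V$.

\subsection{Motivation}
The following heuristic explains the results; it is not used in the proofs. Write $\Lambda=M\mathcal T/(1-\mathcal T)$ and $\dd M=a\,\dd B$, so that \eqref{FW} reads $\dd\Lambda=\kappa a\,\dd t$. If the Agent raises his report at a high speed $n$, then $\dd\Lambda\approx\kappa\,\dd M/n$, and $\Lambda$ reaches a given large level $\lambda$ when $M\approx n\lambda/\kappa$. He can then return to the truth much faster, which leaves $\Lambda$ almost unchanged. Since $\Lambda$ is large, this fall is almost fully insured, and he keeps a high consumption while working very little.

The price is the output he must deliver on the way. If output is comparable to consumption $M^{1/\gamma}$, its disutility is of order $(n\lambda)^{\alpha/\gamma}/n$, which tends to zero when $\gamma>\alpha$. If the Agent is heavily indebted to the Principal, his required output hardly depends on his report, and the same round trip is cheap for every $\gamma\ge1$.

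\subsection{Main Results}
Define
\[
k_+(t):=\int_t^T\Big(\frac{\bar\theta(s)}{\bar\theta(t)}\Big)^{1+\eps}e^{\frac12(1+\eps)^2\sigma^2(s-t)-\rho s}\dd s,\qquad
k_-(t):=\int_t^T\Big(\frac{\bar\theta(s)}{\bar\theta(t)}\Big)^{1+\eps}e^{-\frac12(1+\eps)\kappa^2(s-t)-\rho s}\dd s .
\]

\begin{thm}[Relaxed Problem]\label{rel}
For every $w\in I$, the problem $\bar V(w)$ has a unique solution. It satisfies $Y_0=w$ and
\begin{equation}\label{sol}
c=M^{1/\gamma},\qquad y=\theta^{1+\eps}X^{-\eps},\qquad h=\frac{y}{\alpha X}=\frac1\alpha\Big(\frac\theta X\Big)^{1+\eps}
\end{equation}
(with $y_T=h_T=0$), where $M$ and $X$ are positive continuous processes of the form
\begin{equation}\label{MX}
M_t=M_0+\int_0^ta_s\dd B_s,\qquad X_t=M_t+\Lambda_t,\qquad \Lambda_t=\kappa\int_0^ta_s\dd s .
\end{equation}
Almost surely, for all $t<T$,
\begin{equation}\label{est}
k_-(t)h_t\le P_t\le k_+(t)h_t,\qquad 0\le D_tu_t-U_t\le\frac{X_t}{M_t}\big(k_+(t)h_t-P_t\big).
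\end{equation}
Moreover, $V(w)=\bar V(w)$ if and only if this solution is incentive compatible.
\end{thm}

Since $1-\mathcal T=M/X$, the system \eqref{MX} is the formula \eqref{FW}. To state the threshold, consider an undistorted Agent with productivity $\theta$ and ratio $r=y/c$. His consumption and his disutility are
\[
\mathsf c(\theta,r):=\theta^\beta r^{-1/(1+\gamma\eps)},\qquad \mathsf h(\theta,r):=\frac r\alpha\,\mathsf c(\theta,r)^{1-\gamma}.
\]
Let $F(\theta,r):=D_0v(\mathsf c(\theta,r))-k_+(0)\mathsf h(\theta,r)$. Then $\partial_rF<0$, and $F(\theta,\cdot)$ maps $(0,\infty)$ onto $I$.

\begin{thm}[Failure of the First-Order Approach]\label{main}
\hfill
\begin{enumerate}
\item[(i)] If $\gamma>\alpha=1+1/\eps$, then $V(w)<\bar V(w)$ for every $w\in I$.
\item[(ii)] For all values of the parameters there is $w_*\in I$ such that $V(w)<\bar V(w)$ for every $w<w_*$.
\item[(iii)] If $k_-(0)>(1-\beta)k_+(0)$, one can take
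\[
w_*=F(\theta_0,r_*),\qquad r_*:=\frac{\beta D_0}{k_-(0)-(1-\beta)k_+(0)} .
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For logarithmic utility $\beta=1$, so (iii) always applies and gives
\[
w_*=D_0\Big(\log\theta_0-\frac1{1+\eps}\log\frac{D_0}{k_-(0)}-\frac{k_+(0)}{\alpha k_-(0)}\Big).
\]
\item We make no claim when $\gamma\le\alpha$ and $w\ge w_*$, and we do not estimate the size of the gap. The deviations involve large over-reports after histories that may be rare. There is thus no conflict with the numerical check in \cite{FW}, which uses logarithmic utility and annual periods.
\end{enumerate}
\end{rem}

\section{Proofs}

\noindent{\bf Proof of Proposition \ref{nec}.}
By martingale representation, \eqref{FO} holds with some process $Z$ in place of $\kappa P$. Let $\Delta=\operatorname{sign}(Z-\kappa P)$ until $|\int_0^\cdot\Delta\,\dd B|+\int_0^\cdot Z^2\dd t$ reaches $j$, and $\Delta=0$ afterwards. Each $s\Delta$, $s\in\R$, has a bounded density. Hence
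\[
0=\frac{\dd}{\dd s}J_A(s\Delta)\Big|_{s=0}=\E\Big[\int_0^T\Delta\,\dd B\int(u-h)\,\dd\nu\Big]-\kappa\E\int mh\,\dd\nu=\E\int_0^T\Delta(Z-\kappa P)\,\dd t .
\]
Letting $j\to\infty$ gives $Z=\kappa P$. \qed

\medskip
We now introduce the dual problem. Let $f(M):=\sup_{c>0}\{Mv(c)-c\}$, so that $f'(M)=v(M^{1/\gamma})$. Explicitly, $f(M)=M\log M-M$ if $\gamma=1$, and $f(M)=\frac\gamma{1-\gamma}M^{1/\gamma}$ otherwise. Likewise, $y-Xh$ is maximized by the output in \eqref{sol}, with maximum $y/(1+\eps)$.

Let $\cD$ be the convex set of pairs $(M_0,a)$ for which $M$ and $X$ in \eqref{MX} are nonnegative and $M$ is a martingale on $[0,T)$, uniformly integrable if $\gamma=1$. Put $M_T:=M_{T-}$. With $y$ given by \eqref{sol}, define the convex functional
\[
\Phi(M_0,a):=\E\int\Big(f(M)+\frac y{1+\eps}\Big)\dd\nu-wM_0 .
\]
We shall apply Jensen's inequality to the convex functions $f(M)$, $Mf'(M)$ and $-f'(M)$. If $\gamma>1$, then $M$ is only known to be a supermartingale on $[0,T]$, but this suffices since the three functions are then decreasing. Note also that
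\begin{equation}\label{tX}
\tilde X:=\cE X\quad\text{satisfies}\quad\dd\tilde X=\cE(a-\kappa X)\,\dd B .
\end{equation}
So $\tilde X$ is a nonnegative supermartingale. In particular $\sup_tX_t<\infty$, and $X>0$ on $[0,T)$ if $\Phi<\infty$. The next lemma is proved in the Appendix.

\begin{lem}\label{dual}
$\Phi$ has a minimizer in $\cD$. For every stopping time $\tau$, it satisfies on $\{\tau<T\}$
\begin{equation}\label{Q}
\E_\tau\int_\tau^Ty\,\dd\nu\le k_+(\tau)y_\tau .
\end{equation}
\end{lem}

\noindent{\bf Proof of Theorem \ref{rel}.}
Take this minimizer and define $(c,y)$ by \eqref{sol}.

\medskip\noindent{\it Step 1.}
Add a constant $s>0$ to $M_0$ and let $s\downarrow0$. Convexity and monotone convergence give $\E\int(u-h)\dd\nu\ge w$. As $u^+\le M$ and $c\le1+M$, the pair $(c,y)$ is an allocation. In particular $M_T>0$, and so $\inf_tM_t>0$. The processes $Mu=f(M)+c$ and $Xh=y/\alpha$ are integrable too. Differentiating $s\mapsto\Phi(sM_0,sa)$ at $s=1$ gives $\E\int(Mu-Xh)\dd\nu=wM_0$, that is,
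\begin{equation}\label{val}
\E\int(y-c)\,\dd\nu=\Phi(M_0,a).
\end{equation}
By \eqref{tX}, $\E_t\log X_s\le\log X_t+\kappa^2(s-t)/2$ for $t\le s<T$. Jensen's inequality then gives, for $q>0$,
\[
\E_t[h_s^q]\ge h_t^q\Big(\frac{\bar\theta(s)}{\bar\theta(t)}e^{-\kappa^2(s-t)/2}\Big)^{q(1+\eps)} .
\]
With $q=1$ we get $P\ge k_-h$. With $q=1/2$ and Doob's $L^2$ inequality we get $\E h^*_s\le C\E h_s$, where $h^*_s:=\sup_{t\le s}h_t$. Therefore, for a suitable constant $C$,
\begin{equation}\label{G}
k_+(t)h_t\le G_t:=C\int_t^Th_s^*\,\dd s,\qquad \E G_0<\infty .
\end{equation}

\medskip\noindent{\it Step 2.}
Let $\tau_j$ be the minimum of $T-1/j$ and the exit time of $(M,X)$ from $(1/j,j)^2$. Then $\tau_j\uparrow T$. Fix a large $j$ and a stopping time $\tau\le\tau_j$. Consider the vector space of pairs $(\hat M_0,\hat a)$ such that $\hat a$ is bounded and vanishes after $\tau$, and the processes $(\hat M,\hat X)$ given by \eqref{MX} are bounded. Let $\xi$ be bounded and $\cF_\tau$-measurable, with
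\[
\xi\ge\max\{-\hat M_\tau/M_\tau,\,-\hat X_\tau/X_\tau\}.
\]
Perturb $(M_0,a)$ by $s(\hat M_0,\hat a-\xi a\one_{(\tau,T)})$. After $\tau$, the new multipliers are
\[
(1-s\xi)M_t+s(\hat M_\tau+\xi M_\tau)\quad\text{and}\quad(1-s\xi)X_t+s(\hat X_\tau+\xi X_\tau).
\]
So for small $s>0$ the perturbed pair is in $\cD$ and has finite cost. The right derivative of $\Phi$ at $s=0$ gives
\begin{equation}\label{var}
\E\int(\hat Mu-\hat Xh)\,\dd\nu-w\hat M_0+\E[\xi\Theta]\ge0,\qquad
\Theta:=\E_\tau\int_\tau^T\big[(M_\tau-M)u-(X_\tau-X)h\big]\dd\nu .
\end{equation}
The choice $(\hat M_0,\hat a)=0$ shows that $\Theta\ge0$. Next, $\E_\tau[(M_t-M_\tau)u_t]\ge u_\tau\E_\tau[M_t-M_\tau]\ge0$ for $t\ge\tau$; recall that $u<0$ if $\gamma>1$. Together with \eqref{Q}, this gives
\begin{equation}\label{Theta}
\Theta+X_\tau P_\tau\le\E_\tau\int_\tau^TXh\,\dd\nu\le k_+(\tau)X_\tau h_\tau .
\end{equation}
Hence $P_\tau\le k_+(\tau)h_\tau$. Jensen's inequality gives $U_\tau\le D_\tau u_\tau$ and $\E_\tau\int_\tau^TMu\,\dd\nu\ge D_\tau M_\tau u_\tau$. The latter, combined with $\Theta\ge0$ and \eqref{Theta}, yields
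\[
M_\tau U_\tau\ge D_\tau M_\tau u_\tau-X_\tau\big(k_+(\tau)h_\tau-P_\tau\big).
\]
As $\tau\le\tau_j$ is arbitrary, \eqref{est} follows by continuity.

\medskip\noindent{\it Step 3.}
We prove \eqref{FO}. Take $\tau=\tau_j$ and the smallest $\xi$. Then \eqref{var} says that
\[
\max_\pi\Big\{\E\int(\hat Mu-\hat Xh)\,\dd\nu-w\hat M_0-\E\Big[\Theta\Big(\pi\frac{\hat M_\tau}{M_\tau}+(1-\pi)\frac{\hat X_\tau}{X_\tau}\Big)\Big]\Big\}\ge0,
\]
where $\pi$ ranges over the $\cF_\tau$-measurable variables with values in $[0,1]$. This set is convex and weak$^*$ compact. The expression in braces is affine and continuous in $\pi$, and linear in $(\hat M_0,\hat a)$. By the minimax theorem \cite{Fan}, a single $\pi$ makes it nonnegative for all $(\hat M_0,\hat a)$, hence zero. Set
\[
A_j:=\frac{\pi\Theta}{M_\tau},\qquad A_j':=\frac{(1-\pi)\Theta}{X_\tau},\qquad \Xi_j:=\int_0^{\tau}(u-h)\,\dd\nu+Y_\tau-A_j-A_j'.
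\]
Fubini's theorem gives $\E[\hat M_\tau\Xi_j]=w\hat M_0+\kappa\E\int_0^\tau\hat a_t(P_t+\E_tA_j')\dd t$. Identifying the integrand of $\Xi_j$ as in the proof of Proposition \ref{nec}, we obtain
\[
\Xi_j=w+\kappa\int_0^{\tau_j}(P_t+\E_tA_j')\,\dd B_t .
\]
By \eqref{G} and \eqref{Theta}, $0\le A_j'\le G_{\tau_j}\to0$ in $L^1$, so $\sup_t\E_tA_j'\to0$ in probability. Also $0\le A_j\le G_{\tau_j}\sup X/\inf M\to0$ almost surely. Since $Y_{\tau_j}\to Ru_T$,
\[
\int(u-h)\,\dd\nu=w+\kappa\int_0^TP\,\dd B .
\]
The stochastic integral is a true martingale, because $P\le G_0\in L^1$. Taking conditional expectations gives \eqref{FO} and $Y_0=w$.

\medskip\noindent{\it Step 4.}
Let $(c',y')$ be feasible for $\bar V(w)$, and mark its processes with primes. By \eqref{FO} and \eqref{MX},
\[
\Lambda_tP_t'-M_tY_t'+\int_0^t(Xh'-Mu')\,\dd\nu=X_tP_t'-M_tU_t'+\int_0^t(Xh'-Mu')\,\dd\nu
\]
is a local martingale on $[0,T)$, the two terms $\kappa aP'\dd t$ cancelling. We have $M_tu_s'\le f(M_t)+c_s'$, and $f(M)$ is a submartingale. So this local martingale is bounded below by $-\E_t\int(f(M)+c')\dd\nu$, and Fatou's lemma gives $\E\int(Mu'-Xh')\dd\nu\ge M_0Y_0'\ge M_0w$. Consequently
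\[
\Phi(M_0,a)-\E\int(y'-c')\,\dd\nu\ge\E\int\Big\{\big[f(M)+c'-Mu'\big]+\Big[\frac y{1+\eps}-y'+Xh'\Big]\Big\}\dd\nu .
\]
The brackets are nonnegative and strictly convex in $c'$ and $y'$ respectively, and they vanish at $c$ and $y$. With \eqref{val}, this proves optimality and uniqueness. It also shows that every maximizing sequence $(c^j,y^j)$ has a subsequence converging almost everywhere to $(c,y)$.

Along this subsequence $(u^j)^+\to u^+$ in $L^1(\nu\otimes\PP)$. This is trivial if $\gamma>1$. If $\gamma=1$, it follows by uniform integrability from
\[
\E\int c^j\dd\nu\le\E\int y^j\dd\nu+C\le\E\int h^j\dd\nu+C\le\E\int\log c^j\,\dd\nu+C,
\]
which bounds $c^j$ in $L^1$. The constraint $Y_0^j\ge w=Y_0$ now gives $\limsup\E\int(h^j+(u^j)^-)\dd\nu\le\E\int(h+u^-)\dd\nu$. By the lemmas of Fatou and Scheff\'e, $(u^j,h^j)\to(u,h)$ in $L^1$. When $\Delta$ and its density are bounded, $J_A(\Delta)$ is continuous in $(u,h)\in L^1$. So $V(w)=\bar V(w)$ implies that $(c,y)$ is incentive compatible. The converse is obvious. \qed

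\medskip
For the rest of this section, $(c,y)$ is the solution of Theorem \ref{rel}, and \emph{we assume that it is incentive compatible}. The function $\delta:=k_+/k_--1$ is bounded and tends to $0$ at $T$. Fix $0\le t_0<t_1<t_2<t_3<T$ such that
\[
\delta\le\delta_0:=\frac1{80\alpha}\quad\text{on }[t_0,T).
\]
Unless stated otherwise, $C$ and the constants implied by $\lesssim$ and $\asymp$ depend only on the parameters and these four dates. In particular they do not depend on $w$. By \eqref{est}, $P\asymp h$ on $[0,t_3]$.

Let $\tau\le t_2$ be a stopping time, $\bar M>M_\tau$ an $\cF_\tau$-measurable level, and $\Delta$ a bounded process vanishing before $\tau$. We write $\bP,\bE$ for $\PP^\Delta,\E^\Delta$ conditioned on $\cF_\tau$. Define
\[
\bar u:=f'(\bar M),\qquad L:=D\bar u-Y,\qquad p:=P/L,\qquad \Gamma:=L+(e^{\kappa m}-1)P .
\]
Thus $L$ is the utility lost relative to consuming $\bar M^{1/\gamma}$ without working, and $\Gamma$ is the same loss for an Agent who keeps his current misreport. Let $\varsigma$ be the first time $t\ge\tau$ at which
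\[
M_t=\bar M,\quad\text{or}\quad t=t_3,\quad\text{or}\quad|W_t-W_\tau|\vee\Big|\int_\tau^tp\,\dd W\Big|=1 .
\]
We call the last case a \emph{noise exit}.

On $[\tau,\varsigma]$, the three terms of $L=D(\bar u-u)+(Du-U)+P$ are nonnegative. Hence $0<p\le1$ and $\bar u-u+h\lesssim L$. Moreover $M(\bar u-u)\le\bar M^{1/\gamma}$ by concavity of $v$. So \eqref{est} gives
\begin{equation}\label{p}
\frac1p\le1+\frac XM\Big(\delta+C\frac{\bar M^{1/\gamma}}y\Big),\qquad\text{and}\qquad\frac1p\le1+\frac XM\delta\quad\text{when }M=\bar M .
\end{equation}
By \eqref{FO},
\begin{equation}\label{dL}
\dd L=-(\bar u-u+h)e^{-\rho t}\dd t-\kappa P(\dd m+\dd W).
\end{equation}
Applying It\^o's formula to $\log L$, we find that for $\tau\le s\le t\le\varsigma$,
\begin{equation}\label{path}
\frac{L_t}{L_s}\asymp\exp\Big(-\kappa\int_s^tp\,\dd m\Big),\qquad\frac{\theta_t}{\theta_s}\asymp e^{\sigma(m_t-m_s)} .
\end{equation}
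The exponential martingale inequality gives
\begin{equation}\label{noise}
\bP[\text{noise exit by time }\tau+s]\le4e^{-1/(2s)} .
\end{equation}

\begin{lem}\label{fast}
Let $\tau\le\vt\le t_3$ be stopping times, let $n\ge1$, and let $K,\ell,\lambda,z$ be positive and $\cF_\tau$-measurable.
\begin{enumerate}
\item[(a)] If $\Delta\equiv n$ or $\Delta\equiv-n$ on $(\tau,\vt]$, $\vt\le\tau+\ell/n$, and $M\le K$ on $[\tau,\vt]$, then
\[
\bE\Big[\sup_{[\tau,\vt]}|\Lambda-\Lambda_\tau|^2\Big]\lesssim K^2(1+\ell)/n .
\]
This holds for any starting time $\tau\le t_3$, whatever $\Delta$ was before $\tau$.
\item[(b)] If $\Delta\equiv n$ and $\Lambda\le\lambda$ on $(\tau,\vt]$, then $\bP[\sup_{[\tau,\vt]}M\ge z]\le\big(M_\tau+n(\lambda-\Lambda_\tau)/\kappa\big)/z$.
\item[(c)] If $\vt\le\varsigma$ and $m\ge0$, then $L_\tau\le\bE\big[C\int_\tau^\vt\Gamma\,\dd t+\Gamma_\vt\big]$.
\end{enumerate}
\end{lem}

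\begin{proof}
(a) We have $\dd M=a(\pm n\,\dd t+\dd W)$. After localization, It\^o's formula for $M^2$ gives
\[
\bE\int_\tau^\vt a^2\dd t\le K^2+2Kn\,\bE\int_\tau^\vt|a|\,\dd t\le K^2+\frac12\bE\int_\tau^\vt a^2\dd t+2K^2n\ell .
\]
Since $\Lambda_t-\Lambda_\tau=\pm\frac\kappa n\big(M_t-M_\tau-\int_\tau^ta\,\dd W\big)$, Doob's inequality gives the claim.

(b) The process $M+n(\lambda-\Lambda)/\kappa$ is a local martingale on $[\tau,\vt]$ and dominates $M>0$.

(c) Let the Agent use $\Delta$ until $\vt$, on an arbitrary event of $\cF_\tau$, and keep $m$ constant afterwards. Incentive compatibility gives
\[
Y_\tau\ge\bE\Big[\int_\tau^\vt(u-e^{\kappa m}h)\,\dd\nu+U_\vt-e^{\kappa m_\vt}P_\vt\Big].
\]
To be precise, we first stop when the density reaches $j$, and then let $j\to\infty$. Dominated convergence applies because, by \eqref{path}, the processes $L,u,h,U,P$ have an $\cF_\tau$-measurable bound on $[\tau,\varsigma]$. Now subtract both sides from $D_\tau\bar u$ and use $\bar u-u+e^{\kappa m}h\lesssim\Gamma$.
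\end{proof}

We next define the \emph{round trip}. Let $0<\lambda\le K<\bar M$ be $\cF_\tau$-measurable. The Agent first ascends, with $\Delta=n$, until a stopping time $\vt\le\varsigma$ such that $M\le K$ and $\Lambda\le\lambda$ on $[\tau,\vt]$. The ascent is successful on
\[
S:=\{\vt<\varsigma,\ \Lambda_\vt=\lambda\le M_\vt\}.
\]
Off $S$ he stops. On $S$ he descends, with $\Delta=-N$, until the first time $\vt_N$ at which $m=0$, or $|\Lambda-\lambda|=\lambda/2$, or $\varsigma$ occurs.

\begin{lem}[Round Trip]\label{trip}
There is a constant $C_0$ such that, if $\bar M>C_0K$, then
\begin{equation}\label{RT}
L_\tau\le\bE\Big[C\int_\tau^\vt\Gamma\,\dd t+\Gamma_\vt\one_{S^c}\Big]+\limsup_{N\to\infty}\bE[L_{\vt_N}\one_S].
\end{equation}
Moreover, for every stopping time $\vt'$ lying in $[\vt,\vt_N]$ on $S$,
\begin{equation}\label{down}
\bE[L_{\vt_N}\one_S]\le\bE\Big[\Big(L_{\vt'}+\kappa\int_{\vt'}^{\vt_N}P\,|\dd m|\Big)\one_S\Big].
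\end{equation}
\end{lem}

\begin{proof}
Suppose that $M_t=\bar M$ at some time $t$ of the descent. Then $\bar M\le X_t\le3\bar M$, while $X_\vt\le2K$. By \eqref{p} and \eqref{path},
\[
(\theta_\vt/K)^{1+\eps}\lesssim h_\vt\lesssim L_\vt\lesssim L_t\lesssim h_t\lesssim(\theta_\vt/\bar M)^{1+\eps}.
\]
This is impossible if $C_0$ is large.

The descent lasts at most $m_\vt/N$, and $\vt<\varsigma$ on $S$. Apply Lemma \ref{fast}(a) from time $\vt$. It shows that on $S$, conditionally on $\cF_\vt$, the descent ends with $m=0$ with probability tending to one as $N\to\infty$. In that case $\Gamma_{\vt_N}=L_{\vt_N}$. By \eqref{path}, $\Gamma$ has an $\cF_\tau$-measurable bound independent of $N$. So \eqref{RT} follows from Lemma \ref{fast}(c). Finally, \eqref{down} follows from \eqref{dL}.
\end{proof}

The next lemma shows that the Agent can never be heavily indebted while his marginal tax rate is close to zero.

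\begin{lem}\label{debt}
There is $n_0\ge2$, independent of $w$, such that almost surely, for all $t\in[t_0,t_2]$,
\[
|\Lambda_t|\le M_t/n_0\quad\Longrightarrow\quad M_t>n_0^{-4}\theta_t^b .
\]
\end{lem}

\begin{proof}
Let $n$ be large. Let $\tau$ be the first time in $[t_0,t_2]$ at which $|\Lambda|\le M/n$ and $M\le n^{-4}\theta^b$. Suppose that such a time exists with positive probability, and work on that event. Use the round trip with
\[
\lambda=n^{1/4}M_\tau,\qquad K=n^2M_\tau,\qquad\bar M=n^3M_\tau,
\]
where $\vt$ is the first time at which $\Lambda=\lambda$, or $M=K$, or $\Lambda=M$, or $\varsigma$ occurs.

\medskip\noindent{\it Step 1.}
During the ascent $X\le2M\le2K$, so $y\gtrsim\theta_\tau^{1+\eps}\bar M^{-\eps}$. Hence
\[
\bar M^{1/\gamma}/y\lesssim(\bar M/\theta_\tau^b)^{\eps+1/\gamma}\le n^{-\eps-1/\gamma}.
\]
For large $n$, \eqref{p} gives $p\ge1-4\delta_0$, and in particular $L\asymp h$. By \eqref{path}, $h_t\lesssim h_s$ for $\tau\le s\le t\le\vt$, that is,
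\begin{equation}\label{mono}
X_t\gtrsim X_se^{\sigma(m_t-m_s)} .
\end{equation}
Therefore $e^{\sigma m}\lesssim n^2$ and $\vt-\tau\lesssim(\log n)/n$. Using \eqref{path} again,
\begin{equation}\label{cost}
\Gamma\le e^{\kappa m}L\lesssim e^{4\delta_0\kappa m}L_\tau\lesssim n^{8\alpha\delta_0}L_\tau=n^{1/10}L_\tau\quad\text{on }[\tau,\vt].
\end{equation}

\medskip\noindent{\it Step 2.}
We show that $\bP[S^c]\lesssim n^{-1/4}\log n$. The event $\{\vt=\varsigma\}$ can only be a noise exit, which is negligible by \eqref{noise}. Lemma \ref{fast}(b) gives $\bP[M_\vt=K]\lesssim n^{-3/4}$.

There remains the event $\{\Lambda_\vt=M_\vt\}$, on which $X_\vt=2\Lambda_\vt\le2\lambda$. Let $\vt_1$ be the minimum of $\vt$ and the first time after $\tau$ at which $M=n^{1/3}M_\tau$. By Lemma \ref{fast}(a), outside an event of probability $\lesssim n^{-1/4}\log n$,
\[
|\Lambda-\Lambda_\tau|\le n^{-1/24}M_\tau\quad\text{on }[\tau,\vt_1].
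\]
Assume this bound. If $\vt_1=\vt$, then $|\Lambda_\vt|\le2n^{-1/24}M_\tau$, whereas $X_\vt\gtrsim M_\tau$ by \eqref{mono}. If $\vt_1<\vt$, then $X_\vt\gtrsim X_{\vt_1}\gtrsim n^{1/3}M_\tau$, which exceeds $2\lambda$ for large $n$. In both cases $\Lambda_\vt\ne M_\vt$.

\medskip\noindent{\it Step 3.}
Work on $S$. Define $\mu$ by $e^{\sigma\mu}=n^{1/8}$, and let $\vt'$ be the minimum of $\vt_N$ and the first time $t\ge\vt$ with $m_t\le\mu$. During the descent $X\ge\Lambda\ge\lambda/2$, so
\[
P\lesssim L_\tau\big(e^{\sigma m}n^{-1/4}\big)^{1+\eps},\qquad\text{and hence}\qquad\int_{\vt'}^{\vt_N}P\,|\dd m|\lesssim n^{-1/8}L_\tau .
\]
If $m_\vt\le\mu$, then $L_{\vt'}=L_\vt\lesssim P_\vt\lesssim n^{-1/8}L_\tau$. Otherwise $m_{\vt'}\ge\mu$, and \eqref{path} and \eqref{cost} give
\[
L_{\vt'}\lesssim e^{\kappa(m_\vt-\mu)}L_\vt\lesssim n^{1/10-\alpha/8}L_\tau\le n^{-1/40}L_\tau .
\]
Inserting all these bounds into \eqref{RT} and \eqref{down}, and dividing by $L_\tau$, we get
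\[
1\lesssim n^{1/10}\big(n^{-1}+n^{-1/4}\big)\log n+n^{-1/40}.
\]
This is false for some $n=n_0$ independent of $w$.
\end{proof}

\begin{lem}\label{bound}
Almost surely, $y\lesssim(M\vee X)^{1/\gamma}$ on $[t_0,t_1]$, and $\theta^b\lesssim M\vee X$ on $[0,t_1]$.
\end{lem}

\begin{proof}
Fix $\tau\in[t_0,t_1]$. Put $K:=M_\tau\vee X_\tau\ge|\Lambda_\tau|$ and $\bar M:=2n_0K$. Take $\Delta=N$ until the first time $\vt$ at which $|\Lambda-\Lambda_\tau|=K$ or $\varsigma$ occurs. On $[\tau,\vt]$ we have $X\le2\bar M$ and $(\theta/X)^{1+\eps}\lesssim L\lesssim L_\tau$. So $m_\vt=N(\vt-\tau)$ has an $\cF_\tau$-measurable bound independent of $N$. By \eqref{noise} and Lemma \ref{fast}(a), with $\bP$-probability tending to one, $\vt\le t_2$ and $M_\vt=\bar M$.

On that event $|\Lambda_\vt|\le M_\vt/n_0$. As $\PP^\Delta$ is equivalent to $\PP$, Lemma \ref{debt} gives $\theta_\vt^b\lesssim\bar M\asymp X_\vt$, whence $y_\vt\lesssim\bar M^{1/\gamma}$. Using $p\le1$ in \eqref{path}, and then \eqref{p},
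\[
y_\tau^\alpha\lesssim\theta_\tau^\alpha L_\tau\lesssim\theta_\vt^\alpha L_\vt\lesssim\theta_\vt^\alpha h_\vt\lesssim y_\vt^\alpha\lesssim K^{\alpha/\gamma}.
\]
The two ends of this chain are $\cF_\tau$-measurable, so the inequality between them holds almost surely. Continuity gives the first claim.

Since $\theta^{1+\eps}=yX^\eps$, the second claim follows on $[t_0,t_1]$. For $t<t_0$, we have
\[
\theta_{t_0}^b\,(1\wedge\cE_{t_0}/\cE_t)\lesssim M_{t_0}+\tilde X_{t_0}/\cE_t .
\]
Apply $\E_t$ and use that $M$ and $\tilde X$ are supermartingales.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{rel}, it suffices in each case to contradict our assumption that $(c,y)$ is incentive compatible.

\medskip\noindent{\it Step 1.}
Let $\gamma>\alpha$. Then $Y<0$ and $L\le|Y|$. By \eqref{est} and Lemma \ref{bound}, on $[t_0,t_1]$,
\begin{equation}\label{Y}
M/2\le X\le2M\quad\Longrightarrow\quad|Y|\lesssim|u|+h\lesssim M^{1/\gamma-1}.
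\end{equation}
Let $\tau=t_0$. Work on an event of $\cF_\tau$ of positive probability on which $\theta_\tau,M_\tau,X_\tau,|Y_\tau|$ are bounded and bounded away from zero. Fix constants $\lambda>|\Lambda_\tau|+1$ and $j>\gamma/(\gamma-\alpha)$. Use the round trip with $K=n^j$ and $\bar M=n^{j+1}$, where $\vt$ is the first time at which $\Lambda=\lambda$, or $M=K$, or $\varsigma$ occurs. Note that $L_\tau\to|Y_\tau|$ as $n\to\infty$.

We show that the first expectation in \eqref{RT} tends to zero. In this step only, constants may depend on $\lambda$, $j$ and the chosen event. During the ascent $h\lesssim L\lesssim1$ and $X\le2K$. So $\vt-\tau\lesssim(\log n)/n$, and for large $n$ and $N\ge n$ the round trip ends before $t_1$. Let $M^*:=\sup_{[\tau,\vt]}M$. Lemma \ref{bound} gives
\[
\Gamma\le L+e^{\kappa m}P\lesssim1+y^\alpha\lesssim1+M^{\alpha/\gamma}\quad\text{on }[\tau,\vt],
\]
and Lemma \ref{fast}(b) gives $\bP[M^*\ge z]\lesssim n/z$. As $\alpha<\gamma$, we have $\bE[(M^*)^{\alpha/\gamma}]\lesssim n^{\alpha/\gamma}$. Therefore
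\[
\bE\int_\tau^\vt\Gamma\,\dd t\lesssim n^{\alpha/\gamma-1}\log n\to0,\qquad\bE\big[\Gamma_\vt\one_{\{M_\vt=K\}}\big]\lesssim n^{1-j(1-\alpha/\gamma)}\to0 .
\]
The contribution of a noise exit tends to zero by \eqref{noise}.

The rest of $S^c$ is contained in $\{\Lambda_\vt=\lambda>M_\vt\}$. On this event $\Gamma_\vt\lesssim1$, and Lemma \ref{bound} gives $m_\vt\le\ell$ for a constant $\ell$ independent of $n$. Let $\vt_1$ be the minimum of $\vt$, $\tau+\ell/n$ and the first time after $\tau$ at which $|\Lambda-\Lambda_\tau|=1$. On $[\tau,\vt_1]$ we have $|\Lambda|\le\lambda$, and $|Y|\ge L\gtrsim1$ by \eqref{path}. So \eqref{Y}, applied when $M\ge2\lambda$, shows that $M\lesssim1$ there. By Lemma \ref{fast}(a),
\[
\bP[\Lambda_\vt=\lambda>M_\vt]\le\bP\big[|\Lambda_{\vt_1}-\Lambda_\tau|=1\big]\lesssim1/n .
\]

\medskip\noindent{\it Step 2.}
Constants are now independent of $\lambda$ again. On $S$, \eqref{Y} gives $L_\vt\lesssim\lambda^{1/\gamma-1}$. During the descent $X=M\vee X\gtrsim\lambda\vee\theta^b$ by Lemma \ref{bound}. Since $b>1$ and $\theta\asymp\theta_\tau e^{\sigma m}$,
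\[
\int_\vt^{\vt_N}P\,|\dd m|\lesssim\int_0^\infty\Big(\frac x{\lambda\vee x^b}\Big)^{1+\eps}\frac{\dd x}x\asymp\lambda^{(1/b-1)(1+\eps)}=\lambda^{1/\gamma-1}.
\]
Letting $n\to\infty$ in \eqref{RT} and \eqref{down}, we get $|Y_\tau|\lesssim\lambda^{1/\gamma-1}$ for all large $\lambda$. This contradicts $Y_\tau<0$ and proves (i).

\medskip\noindent{\it Step 3.}
Now let $\gamma\ge1$ be arbitrary. Put $r_t:=(\theta_t^b/X_t)^{\eps+1/\gamma}$, so that $\mathsf c(\theta_t,r_t)=X_t^{1/\gamma}$ and $\mathsf h(\theta_t,r_t)=h_t$. By Lemma \ref{bound} there is $\bar r$, independent of $w$, such that
\begin{equation}\label{rbar}
r_t\le\bar r\quad\text{whenever }t\le t_1\text{ and }M_t\le2X_t .
\end{equation}
As $X_0=M_0$, \eqref{est} gives $w=Y_0\ge F(\theta_0,r_0)\ge F(\theta_0,\bar r)$. This proves (ii) with $w_*=F(\theta_0,\bar r)$.

\medskip\noindent{\it Step 4.}
In the setting of (iii), let $w<F(\theta_0,r_*)$. We show that a fast initial fall of the report violates \eqref{rbar}. Put $\theta^\circ:=\theta_0e^{\sigma B}$ and define $\varrho$ by $Y=F(\theta^\circ,\varrho)$, so that $\varrho_0>r_*$. Using $\beta(\gamma-1)=\alpha(1-\beta)$, we compute
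\[
\theta\,\partial_\theta F=\alpha\,\mathsf h\,\big(\beta D_0/r+(1-\beta)k_+(0)\big).
\]
Hence
\[
\eta(r):=\frac{\alpha k_-(0)\mathsf h-\theta\,\partial_\theta F}{|\partial_rF|}(\theta,r)
\]
is continuous and positive for $r>r_*$. It does not depend on $\theta$, because its numerator and denominator are both proportional to $\theta^{\beta(1-\gamma)}$. Choose $r'\in(r_*,\varrho_0)$ and $r''>\varrho_0\vee\bar r$. Let $\eta_0:=\min_{[r',r'']}\eta$ and $\ell:=r''/(\sigma\eta_0)$.

Take $\Delta=-N$ from time $0$ until the first time $\vt$ at which $t=\ell/N$, or $|W|=1$, or $|\Lambda|=N^{-1/4}$, or $\varrho\in\{r',r''\}$. The following statements hold uniformly on $[0,\vt]$ as $N\to\infty$. The pair $(\theta,Y)$ stays in a fixed compact subset of $(0,\infty)\times I$, and $\theta/\theta^\circ\to1$. By Lemma \ref{bound}, $M$ and $X$ are bounded away from zero, so $X/M\to1$. They are also bounded above, since \eqref{est} gives $Y\ge Df'(M)-Ch$, and this lower bound tends to $\sup I$ as $M\to\infty$. Therefore \eqref{est} gives $Y\ge F(\theta^\circ,r)-o(1)$, and so
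\[
r\ge\varrho-o(1),\qquad P\ge k_-(0)\mathsf h(\theta^\circ,\varrho)-o(1).
\]
By \eqref{FO} and It\^o's formula,
\[
\dd\varrho=\sigma N\,\frac{\alpha P-\theta^\circ\partial_\theta F(\theta^\circ,\varrho)}{|\partial_rF(\theta^\circ,\varrho)|}\,\dd t+O(1)\,\dd t+O(1)\,\dd W .
\]
Thus $\varrho_\vt\ge\varrho_0+\sigma\eta_0N\vt-o(1)$, where the error tends to zero in probability. It follows that the exits $\varrho_\vt=r'$ and $\vt=\ell/N$ have probability tending to zero. So does $|W_\vt|=1$, and so does $|\Lambda_\vt|=N^{-1/4}$ by Lemma \ref{fast}(a). For large $N$ we therefore have, with positive probability, $\varrho_\vt=r''$ and $r_\vt\ge r''-o(1)>\bar r$. This contradicts \eqref{rbar}. \qed

\section{Applications}

\subsection{Small Risk and Positive Revenue}
Fix all parameters except $\sigma$. In the riskless economy $\sigma=0$, let $w^0$ be the utility of an Agent who borrows and saves freely and pays no tax. In that economy the Principal collects a positive revenue exactly when $w<w^0$.

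\begin{thm}
For every $\gamma\ge1$ and every $w<w^0$, there is $\sigma_0>0$ such that $V(w)<\bar V(w)$ for all $\sigma\in(0,\sigma_0)$.
\end{thm}

\begin{proof}
At $\sigma=0$, both $k_\pm(0)$ equal the same number $k>0$, and $r_*=D_0/k$. The untaxed Agent consumes a constant $c$ and produces $y_t=\bar\theta(t)^{1+\eps}c^{-\gamma\eps}$, and his budget reads $D_0c=ky_0$. So $y_0/c=r_*$ and $w^0=D_0v(c)-kh_0=F(\theta_0,r_*)$. By continuity in $\sigma$, the hypothesis of Theorem \ref{main}(iii) holds for small $\sigma$, and $w_*\to w^0$ as $\sigma\to0$.
\end{proof}

\subsection{The Model in Discrete Time}
Let $s_i:=iT/J$. Suppose now that the Agent observes and reports his productivity only at the dates $s_i$, $i<J$. Consumption and output are constant on each $[s_i,s_{i+1})$, and they depend only on the reports made so far, as does retirement consumption. Since $\E_{s_i}[\theta_t^{-\alpha}]$ is a deterministic multiple of $\theta_{s_i}^{-\alpha}$, this is the usual discrete-time model with a lognormal random walk.

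Let $V_J(w)$ be the Principal's value when truth-telling must be optimal among all, possibly randomized, reporting strategies. Let $\bar V_J(w)$ be her value when only the envelope condition is imposed: for $1\le i<J$, $Y_{s_i}$ is locally absolutely continuous in the current report $B_{s_i}$, with derivative $\kappa P_{s_i}$.

\begin{thm}
For every $w\in I$, $\liminf_{J\to\infty}\big(\bar V_J(w)-V_J(w)\big)\ge\bar V(w)-V(w)$. In each case of Theorem \ref{main}, the first-order approach therefore fails for all large $J$.
\end{thm}

\begin{proof}
Under any $\PP^\Delta$, the values $B_{s_i}$ form a randomized non-anticipating reporting strategy for the true shocks $W_{s_i}$. Hence $V_J\le V$, and it remains to show that $\liminf\bar V_J\ge\bar V$.

\medskip\noindent{\it Step 1.}
Let $H:=y^\alpha/\alpha$ and $\tilde P:=P/\cE$. The measure $\tilde\nu(\dd t):=\theta_t^{-\alpha}\cE_t^{-1}e^{-\rho t}\dd t$ is deterministic; let $\tilde D_t:=\tilde\nu([t,T])$. Condition \eqref{FO} says that for some process $\zeta$, on $[0,T)$,
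\[
\dd U=-u\,\dd\nu+\zeta\,\dd B,\qquad\dd\tilde P=-H\,\dd\tilde\nu+\cE^{-1}\zeta\,(\dd B+\kappa\,\dd t).
\]
To \emph{freeze} an allocation at $\tau<T$ is to use the constants $(u,H)=(U_\tau/D_\tau,\tilde P_\tau/\tilde D_\tau)$ from then on. This preserves \eqref{FO} and $Y_0$, with $\zeta=0$ after $\tau$. By Jensen's inequality it lowers revenue by at most $\E\int_\tau^Ty\,\dd\nu$. By localization of the relaxed optimum, it is therefore enough to approximate an allocation that is frozen by some date $T'<T$, and for which $(u,H)$ and $(U/D,\tilde P/\tilde D)$ stay in a compact rectangle $\cK\subset I\times(0,\infty)$.

\medskip\noindent{\it Step 2.}
Choose functions $(u_i,H_i,\zeta_i)$ of the reports up to $s_i$, with $(u_i,H_i)\in\cK$ and $|\zeta_i|(1+\cE_{s_i}^{-1})\le J^{1/6}$, whose step processes converge to $(u,H,\zeta)$ in $L^2[0,T]$, in probability. Let $x_i:=B_{s_{i+1}}-B_{s_i}$, and let $\varphi$ be the truncation at $\pm J^{-1/3}$. Define $\psi$ by
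\[
\psi'(x)=e^{\kappa x+\kappa^2T/(2J)}\varphi'(x),\qquad\E[e^{-\kappa x_i}\psi(x_i)]=0 .
\]
Starting from $(U_0,\tilde P_0)$, set
\[
U_{i+1}=U_i-u_i\,\nu([s_i,s_{i+1}))+\zeta_i\varphi(x_i),\qquad
\tilde P_{i+1}=\tilde P_i-H_i\,\tilde\nu([s_i,s_{i+1}))+\cE_{s_i}^{-1}\zeta_i\psi(x_i).
\]
Freeze at the first date after $T'$, or earlier if $(U_i/D_{s_i},\tilde P_i/\tilde D_{s_i})$ leaves a fixed compact neighborhood of $\cK$ in $I\times(0,\infty)$. The increments are uniformly $O(J^{-1/6})$. So for large $J$ this defines an allocation whose $(u,H)$ stays in a fixed compact subset of $I\times(0,\infty)$.

By the centering of $\varphi$ and $\psi$, this allocation has $U_{s_i}=U_i$ and $P_{s_i}=\cE_{s_i}\tilde P_i$, so it delivers $w$. By the choice of $\psi'$, we have $\partial_{x_i}U_{i+1}=\cE_{s_{i+1}}\partial_{x_i}\tilde P_{i+1}$, which is the envelope condition.

Finally, $\E|\varphi(x_i)-x_i|^2$ and $\E|\psi(x_i)-x_i|^2$ are $o(1/J)$, and
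\[
\E\psi(x_i)=\E[\psi(x_i)-\psi(x_i-\kappa T/J)]=\kappa T/J+o(1/J).
\]
By Doob's inequality and localization, $(U_i,\tilde P_i)$ converges to $(U,\tilde P)$ uniformly in probability. Early freezing thus has probability tending to zero, and revenue converges by bounded convergence.
\end{proof}

\section{Appendix}

We prove Lemma \ref{dual}. The duality is in the spirit of Kramkov and Schachermayer \cite{KS}. The bound \eqref{Q} is a Muckenhoupt-type condition; such conditions are used in \cite{KW} to obtain true martingales in utility maximization. We rely on the reverse H\"older inequality \cite[Theorem 3.1]{Kaz} in the following form. For every $K$ there are $q>1$ and $C$ such that, if $\E_\tau\int_\tau^{T'}\pi^2\dd t\le K$ for all stopping times $\tau\le T'$, then the stochastic exponential of $\int\pi\,\dd B$ is a martingale on $[0,T']$ with $L^q$ norm at most $C$.

\medskip\noindent{\bf Proof of Lemma \ref{dual}.}

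\medskip\noindent{\it Step 1.}
We have $\Phi(1,0)<\infty$ and $\Phi(M_0,a)\ge D_0f(M_0)-wM_0$. As $w\in I$, the right side is bounded below and tends to infinity with $M_0$. So $\inf\Phi$ is finite, and $M_0$ is bounded along a minimizing sequence.

Suppose that $\Phi(M_0,a)<\infty$, and set $a$ to zero after a stopping time $\tau$. This does not increase $\E\int f(M)\dd\nu$. On $\{\tau<T\}$ it changes $Q_\tau:=\E_\tau\int_\tau^Ty\,\dd\nu$ into $k_+(\tau)y_\tau$. Doing so on the event where \eqref{Q} fails shows that every minimizer satisfies \eqref{Q}.

Now let $\tau$ be the first time at which $Q\ge k_+y$, or $T$ if there is none. The modification increases neither $\Phi$ nor $Q_t$ for $t\le\tau$, and it makes $Q=k_+y$ from $\tau$ on. So we may assume that every term of the minimizing sequence satisfies \eqref{Q}.

\medskip\noindent{\it Step 2.}
Fix $T'<T$ and a term of the sequence. By \eqref{tX}, $\dd\tilde X=\tilde X\pi\,\dd B$ with $\pi:=a/X-\kappa$. Since $(1+\eps)\sigma=\eps\kappa$, the process $y\tilde X^\eps$ is a deterministic function, positive and continuous on $[0,T]$. Also $\tilde X^{-\eps}$ is a submartingale. So for stopping times $\tau\le\tau'\le T'$, \eqref{Q} gives
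\[
(T-T')\,\E_\tau\big[(\tilde X_\tau/\tilde X_{\tau'})^\eps\big]\le\E_\tau\int_{T'}^T(\tilde X_\tau/\tilde X_s)^\eps\,\dd s\le C .
\]
If $\tau'$ localizes $\int_\tau^\cdot\pi\,\dd B$, then Jensen's inequality gives
\[
\frac12\E_\tau\int_\tau^{\tau'}\pi^2\dd t=\E_\tau\log\frac{\tilde X_\tau}{\tilde X_{\tau'}}\le\frac1\eps\log\frac C{T-T'} .
\]
Let $\tau'\uparrow T'$. By the reverse H\"older, Doob and Burkholder--Davis--Gundy inequalities, $\sup_{[0,T']}\tilde X$ and $\langle\tilde X\rangle_{T'}^{1/2}$ are bounded in some $L^q$, $q>1$, uniformly along the sequence. As $a=\cE^{-1}\tilde X(\pi+\kappa)$, the controls are bounded in the reflexive space $L^{q'}(\PP;L^2[0,T'])$ for $1<q'<q$.

\medskip\noindent{\it Step 3.}
Mazur's lemma and a diagonal argument give convex combinations $(M_0^j,a^j)$, still minimizing, such that $M_0^j\to M_0$ and $a^j\to a$ in $L^1(\PP;L^2[0,T'])$ for every $T'<T$. Then $\E\sup_{[0,T']}(|M^j-M|+|X^j-X|)\to0$. So $M$ and $X$ are nonnegative, and $M$ is a martingale on $[0,T)$.

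Fatou's lemma gives $\E\int y\,\dd\nu\le\liminf\E\int y^j\dd\nu$. For $t<T$ we have
\[
\E f(M_t)\le\liminf_j\E f(M_t^j)\le\liminf_j\E f(M_T^j)<\infty,
\]
by Fatou's lemma if $\gamma=1$ and by $L^1$ convergence if $\gamma>1$. If $\gamma=1$, this bound makes $M$ uniformly integrable. So $(M_0,a)\in\cD$ in both cases. Letting $t\uparrow T$ gives $\E f(M_T)\le\liminf\E f(M_T^j)$, by Fatou's lemma if $\gamma=1$, and because $f(M)$ is bounded in $L^\gamma$ if $\gamma>1$. Finally $\E f(M_t^j)\ge f(M_0^j)$ is bounded below, so we may integrate in $t$ and conclude that $\Phi(M_0,a)\le\liminf\Phi(M_0^j,a^j)$. \qed

\end{document}
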